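# Opposition graphs can be recognized in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is an *opposition graph* if its vertices have a linear order < such that every induced path abcd satisfies a < b ⇔ d < c. Olariu introduced these graphs in 1988 and proved them perfect. The complexity of recognizing them has remained open. We give a polynomial-time algorithm. It rests on a theorem of Ghouila-Houri type: after two simple reductions, the acyclicity of an orientation is captured by a 2-SAT formula.

## 1. Introduction

### Previous results

Opposition graphs are perfect (Olariu [12]) and are strict quasi-parity graphs (Hoàng and Maffray [6]). Le [8] and Le and Podelleck [9] describe their recognition as a long-standing open problem. The similarly defined perfectly orderable graphs are NP-complete to recognize [10]. To my knowledge, the best previous results are the following.

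- Bipartite and co-bipartite inputs can be decided in linear time [8].
- (Gem, house)-free inputs with m edges can be decided in O(m²) time. Inputs with only one class, in the sense defined below, can also be decided in polynomial time [9].
- Some subclasses can be recognized in polynomial time, including bipolarizable graphs [7] and Welsh–Powell opposition graphs [11].

### New results

**Theorem 1.** There is an O(n⁸)-time algorithm that decides whether an n-vertex graph is an opposition graph and, if so, finds an opposition order.

Write [a b c d] to assert that abcd is an induced path, a P₄. It has *ends* a, d, *midpoints* b, c, *wings* ab, cd and *rib* bc. Its two wings are *partners*. The transitive closure of this relation partitions the wings of G into *classes*. We write [a b c d] ∈ C if its wings lie in the class C. The *cover* V(C) is the set of endpoints of the wings in C.

An orientation of the wings is *opposed* if a→b ⇔ d→c for every [a b c d]. Thus G is an opposition graph exactly when it has an acyclic opposed orientation. Each class has either no opposed orientation or two mutually reverse ones. The difficulty is to choose among these without creating a directed cycle.

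For transitive orientations, Ghouila-Houri [4] showed that the binary constraints alone decide existence. The analogue fails here: the complement of C₆ has an opposed orientation but no acyclic one [9]. Charbit, Habib and Sorondo [2] met the same failure for temporal transitive orientations. Their idea was to add binary constraints implied by acyclicity, and then to prove, by propagating a triangle lemma along forcing chains, that the augmented 2-SAT formula is complete. We follow that plan. Our cycles can be arbitrarily long, and we replace their lexicographic step by the next two theorems.

**Theorem 2.** Let 𝓛 be a family of classes with pairwise disjoint covers, in any graph. If an opposed orientation has a directed cycle, then it has one that uses at most two classes of 𝓛.

A *split pair* (K,S) consists of a clique K and a disjoint stable set S such that:

- G[K∪S] contains a P₄;
- the neighbourhood in K∪S of every other vertex is ∅, K or K∪S.

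We allow K∪S = V(G). A *module* is a vertex set whose members have the same neighbours outside it. A graph is *prime* if it has no module M with 1 < |M| < |V(G)|. It is *reduced* if it is prime, has no split pair and has no induced C₅.

**Theorem 3.** A reduced graph has a set 𝓜 of at most two classes such that all other classes have pairwise disjoint covers.

The split-pair reduction is in the spirit of Raschle and Simon's substitution of P₄-components [13]. Lemma 4.3 uses the familiar technique of growing a set in a prime graph, as in [3]. Apart from standard algorithms, the proofs are self-contained.

## 2. Basic facts

We write u∼v for adjacency and u≁v for its negation. The six adjacency conditions in [a b c d] force the four vertices to be distinct.

A vertex is *complete* to a set if it is adjacent to all of it, and *anticomplete* if it is adjacent to none of it. An outside vertex that is neither is *mixed* on the set. Two vertices *agree on w* if both or neither are adjacent to w.

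In [a b c d], we call c a *near vertex* and d a *far vertex* of the wing ab. A partner is always written with its near vertex first.

**(F1)** If u is anticomplete to an edge xy, v is mixed on it, and u∼v, then uv is a partner of xy.

**(F2)** Let uv have partner wf. Let u′v′ be an edge with u′, v′ ≁ f, such that u′ agrees with u on w and v′ agrees with v on w. Then u′v′ also has partner wf. In an opposed orientation, u′→v′ ⇔ u→v.

These are immediate. Applying (F1) to a partner gives our analogue of the triangle lemma [2, 5].

**(F3)** If z is complete to a wing e ∈ C and neither edge from z to e is in C, then z is complete to every partner of e.

**(F4)** Up to reversing the path, a vertex z outside [a b c d] ∈ C has one of the following types.

| Neighbours of z | Type | A P₄ of C containing z |
|---|---|---|
| none, or all | anticomplete, complete | |
| b, c | *nose* | |
| a | *tail* at a | |
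| b, or a, b | *twin* of a | [z b c d] |
| a, c, or a, b, c | *twin* of b | [a z c d] |
| a, d, or a, b, d | *cyclic* | [a z d c] |

So a vertex outside V(C) is anticomplete, complete, a nose or a tail on every P₄ of C. If it is complete to one wing of C, it is complete to V(C).

Let R(C) be the set of vertices complete to V(C). Call the vertices outside V(C) ∪ R(C) *lateral* for C. A lateral vertex mixed on a wing of C is adjacent to no far vertex of that wing.

**(F5)** Adjacent lateral vertices have the same neighbours in V(C).

Indeed, by (F1) they are mixed on the same wings of C, and by (F4) this determines their neighbours.

**(F6)** Let x₀,…,xⱼ, with j ≥ 3, be an *antipath*, that is, an induced path of the complement. All edges xᵢxᵢ₊₂ are wings of one class. In an opposed orientation, x₀,x₂,x₄,… is a directed path, in one direction or the other.

This follows from the paths [xᵢ₊₂ xᵢ xᵢ₊₃ xᵢ₊₁].

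## 3. Proof of Theorem 2

Call a wing or class *marked* if it belongs to 𝓛 (for a wing, if its class does), and *free* otherwise. If C is marked, every other class whose cover meets V(C) is free. We use this throughout.

Choose a directed cycle Z with as few marked arcs as possible and, subject to that, as short as possible. **Suppose that Z uses at least three marked classes.** Then |Z| ≥ 6. All these assumptions survive reversal of every arc.

Deleting the marked arcs splits Z into *segments*, which may be single vertices. Let Z[u,v] denote the subpath of Z from u to v. A path is free if all its arcs are free. Consecutive vertices of Z are *Z-neighbours*.

**(Z1)** If there is a free directed path from u ∈ Z to v ∈ Z, then Z[u,v] is free.

Otherwise that path and Z[v,u] form a closed walk with fewer marked arcs than Z.

**(Z2)** If a wing u→v joins two vertices of Z and is not an arc of Z, then it is marked and Z[u,v] is free.

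Indeed, it forms a shorter cycle with Z[v,u], and this cycle must have more marked arcs than Z. In particular, *every free wing between vertices of Z is an arc of Z*.

**(Z3)** If z ∈ Z is complete to an arc u→v of Z, then z is adjacent to every far vertex of uv.

Otherwise (F2) gives z→v or u→z in the class of uv. By (Z2) this class is marked, while Z[z,v] or Z[u,z], respectively, is free. But that subpath contains u→v.

**(Z4)** If p′, p, z are consecutive on Z, in either direction, and p′, p are lateral for C, then z ∉ V(C).

Suppose z ∈ V(C), and let h be a far vertex of pz. By (F5), p′∼z, so h∼p′ by (Z3). As h≁p, (F5) gives h ∉ V(C). As h≁z, the vertex h is lateral. Then (F5) applied to h and p′ gives h∼z, a contradiction.

Call y ∈ Z *exceptional* if both its arcs on Z are free, and every vertex of Z other than y and its two Z-neighbours is nonadjacent to y and adjacent to both those neighbours. Then y has two neighbours in Z, while every other vertex of Z has at least three. So there is at most one exceptional vertex.

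In the next two lemmas, e = (a→b) is any marked arc of Z. Its class is C, and X = V(C), R = R(C). The segments containing a and b are S(a) and S(b).

**Lemma 3.1.** Let y ∈ Z be anticomplete to e and not exceptional. Then y ∈ X, and every Z-neighbour of y in R is a Z-neighbour of a or b.

*Proof.* If y ∉ X, we seek a contradiction. If y ∈ X, we may assume that y has a Z-neighbour q ∈ R. In that case fix q and a far vertex h of yq. Then h ∉ X, since h≁q.

Let I = u₁…uₘ be the maximal subpath of Z that contains e and has no neighbour of y. Let s and r be its predecessor and successor. They are distinct neighbours of y. Both Z[y,r] and Z[s,y] contain e, so (Z2) gives:

(1) Neither y→r nor s→y is an oriented wing.

If r≁uⱼ and r∼uⱼ₊₁, then [uⱼ uⱼ₊₁ r y] gives y→r. Hence r is complete to I, and by reversal so is s. We also have:

(2) If ry or sy lies in a marked class E, then every marked arc of I is in E.

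Indeed, no vertex of I is in R(E), because y ∈ V(E). A marked arc of I outside E would therefore have both ends lateral for E. Applying (Z4) repeatedly in both directions would give r, s ∉ V(E).

Let f be a far vertex of uₘr and g a far vertex of su₁. By (Z3), f∼uₘ₋₁ and g∼u₂.

Suppose first that f, g ≁ y. Then [f uₘ₋₁ r y], [g u₂ s y] and (1) give r→y→s. If both these wings are free, y is exceptional. So, by reversal, let ry lie in a marked class E. By (Z2), each of Z[r,y] and Z[y,s] is free or is a single arc. Arcs at r or y are free or in E. With (2), this leaves su₁ as the only possible marked arc of Z outside E. That contradicts the presence of three marked classes.

By reversal we may thus assume f∼y. Let F be the class of [uₘ r y f]. This path gives f→y.

We claim F ≠ C. This is clear if y ∉ X. If y ∈ X and F = C, then r ∈ X is complete to yq, so h∼r by (Z3). But h≁y, contrary to (F4).

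If f≁uⱼ and f∼uⱼ₊₁, then [uⱼ uⱼ₊₁ f y] gives y→f. So f is complete to I − uₘ. For each j < m we then have [uₘ uⱼ f y] or [f uⱼ r uₘ], in F. In particular a ∈ V(F), so F is free. As uₘ₋₁uₘ ∈ F, we get m ≥ 3. By (Z2), uₘ is anticomplete to u₁,…,uₘ₋₂. Now [f u₁ r uₘ] gives f→u₁.

*Case 1: g∼y.* By the reversed argument, [u₁ s y g] is free, y→g and uₘ→g. We have f≁g, since [u₁ f g uₘ] would contradict f→u₁ and uₘ→g. We have r∼g, since otherwise [u₁ r y g] makes ru₁ a free wing, contrary to (Z2). Then [g r u₁ f] ∈ F gives g→r. The free path y→g→r contradicts (Z1).

*Case 2: g≁y.* Then [g u₂ s y] and (1) give y→s and g→u₂. We have g≁uₘ, since otherwise [g uₘ s y] and [g uₘ s u₁] contradict y→s→u₁.

By (Z2), s→uₘ is not an oriented wing. Moreover:

(3) The edge uₘs is not in the class of ys.

Otherwise, by (Z2), that class is marked and Z[uₘ,s] is free. By (2), the class would then contain every marked arc of Z.

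If m ≥ 4, then [g u₂ s uₘ] contradicts (3). So m = 3, u₁ = a and u₂ = b.

Let wg be a partner of sa. By (F2), neither y nor u₃ agrees with a on w. If w∼a, then [y s a w] and [u₃ s a w] contradict (3). So w≁a and w∼s, y, u₃. The path [a s w g] gives w→g, and thus

w→g→b.

If w≁b, then [y w g b] gives w→y while [b u₃ w y] gives y→w. Hence [a b w y] ∈ C, and y ∈ X.

It remains to show q = s. If h is a nose of [a b w y], then [h w q a] makes qa a free wing, so q = s.

Otherwise h is anticomplete to {b,w,y}, by (F4). Then h≁g, by (F1) applied to wy. Also h≁s, since [g b s h] and [g w s h] would contradict w→g→b. By (Z3), s≁q, so s ∉ X. Thus y→s is free and is an arc of Z.

If q ≠ s, then q→y is a free arc of Z. Let vh be its partner. By (F2) and (1), s agrees with y on v. According as b agrees with y or with q on v, (F2) gives the free wing q→b or b→s. Neither is an arc of Z, a contradiction. ∎

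**Lemma 3.2.** Let u ∉ R and r ∈ R be Z-neighbours, where u is not anticomplete to e. Let f be a far vertex of ur. The ends of e can be named k, l so that:

1. u∼k, u≁l (possibly u = l), and f∼k;
2. either f is lateral, or f ∈ R and u is lateral;
3. u ∈ S(a) ∪ S(b), or r is a Z-neighbour of l.

*Proof.* As f≁r, we have f ∉ X. If f ∈ R, then u ∉ X. This proves part 2.

If u were complete to e, then so would be f, by (Z3). Neither would be lateral, contrary to part 2. So u has exactly one neighbour k in e, and f∼k by (Z3).

For part 3, assume u ≠ l, and let xd be a partner of e. If f ∈ R, then [u k f d] makes uk a free wing, so u is in the segment of k.

Now let f be lateral. If [l k x d], then f is a nose. So [f x r l] makes rl a free wing, and hence an arc of Z.

If [k l x d], then f is a tail. We have u≁d, since f would violate (F4) on [l k u d]. There are two possibilities.

- If u≁x, then [u k l x] and [f k l x] put uk in the free class of fk.
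- If u∼x, then [k u x d] shows that uk and lk both enter k or both leave k. So uk is not an arc of Z.

In both cases (Z2) puts u in the segment of k. ∎

### Completing the proof

Choose e so that the exceptional vertex, if there is one, lies in S(a) ∪ S(b). Let W be the rest of Z. It is a nonempty path.

An arc between e and R is free, so a Z-neighbour of a or b in R is not in W. By Lemmas 3.1 and 3.2, no arc of W has exactly one end in R. Hence W ∩ R = ∅ or W ⊆ R.

**Suppose W ∩ R = ∅.** Let e′ be a marked arc of Z outside C. If both its ends were lateral, (F5) would make a or b anticomplete to e′. This contradicts Lemma 3.1 applied to e′. So e′ has an end in R.

There are at least two such arcs. They must be the arc entering W and the arc leaving W. Their ends in W are lateral, and are mixed on e by Lemma 3.1.

Fix a P₄ with wing e. Neither of these ends is a tail on it, since it would then be joined to e by a free wing. So both are noses, and Lemma 3.2 yields the same l for both arcs. Their ends in R, one in S(b) and one in S(a), are then both Z-neighbours of l. But l has only one Z-neighbour outside e.

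**Therefore W ⊆ R.** Let J = r₁…rₙ be the maximal subpath of Z in R that contains W. Let u ∈ S(b) be its predecessor and u′ ∈ S(a) its successor.

If u is anticomplete to e and not exceptional, Lemma 3.1 gives u→r₁→a. This contradicts W ⊆ J. The same holds for u′ by reversal. So Lemma 3.2 applies to ur₁ unless u is exceptional, and to rₙu′ unless u′ is exceptional.

A far vertex of an arc of J lies outside X and is complete to e by (Z3), so it lies in R. Hence J lies in one component R\* of the complement of G[R].

A *gate* is a lateral vertex that is mixed on e and has a non-neighbour in R\*. Applying Lemma 3.2 at an end of J produces a gate. It is the far vertex if that is lateral, and otherwise it is u or u′. So a gate exists.

**Claim A.** Let g be a gate, and name the ends of e so that g∼k and g≁l. Then g is anticomplete to W, and k is an end of every P₄ with wing e.

Let v ∈ W, let g,w₁,…,wⱼ = v be a shortest antipath in R\* ∪ {g}, and let xd be a partner of e. Both

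k,d,g,w₁,…,wⱼ  and  l,g,w₁,…,wⱼ

are antipaths. If j is even, (F6) joins k and v by a directed path in the free class of kg. If j ≥ 3 is odd, it joins l and v by a directed path in the free class of lw₁. Both contradict (Z1). So j = 1, that is, g≁v.

If [l k x d], then g is a nose and [g x v l] makes vl a free wing, which is impossible. This proves Claim A.

Fix [k l x d]. Every gate is a tail at k. For each tail p at k, the path [p k l x] gives p→k ⇔ x→l. By reversal, assume that **p→k for every tail p at k**.

**Claim B.** Some gate has a neighbour in J ∩ S(b).

If u is exceptional, then r₁ ∈ S(b), and r₁ is complete to Z − S(b). So r₁ is adjacent to u′ and, by (Z3), to every far vertex of rₙu′. One of these vertices is a gate.

Otherwise apply Lemma 3.2 to ur₁, with far vertex f. If u were lateral, it would be a tail at k. Then u→k would be a free wing that is not an arc of Z. So u ∈ X, the vertex f is a gate, and ur₁ is free. Thus r₁ ∈ S(b), and r₂ exists. By (Z3), r₂∼f. By Claim A, r₂ ∉ W, so r₂ ∈ S(b). This proves Claim B.

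Take such a gate g, and let rⱼ be its last neighbour in J ∩ S(b). Let v be the first vertex of W. Then g is anticomplete to Z[rⱼ₊₁,v]. Let h ∈ R be a far vertex of rⱼrⱼ₊₁.

If h≁g, the antipath k,d,g,h,rⱼ gives a free path rⱼ→g→k. This contradicts (Z1).

If h∼g, the antipath k,d,g,rⱼ₊₁,h gives h→g. We have h∼v, since otherwise the antipath l,g,v,h makes lv a free wing. So Z[rⱼ₊₁,v] has an arc rᵢ→rᵢ₊₁ with h≁rᵢ and h∼rᵢ₊₁. Then [rᵢ rᵢ₊₁ h g] gives g→h, a contradiction. Theorem 2 follows. ∎

## 4. Proof of Theorem 3

Throughout this section G is reduced, and no orientation is involved. The *classes of* an induced five-vertex path, a P₅, are the classes of its two P₄s. Two distinct classes are *linked* if they are the classes of some P₅.

**Lemma 4.1.** If a P₄ of C has its rib in a class D ≠ C, then C and D are linked.

*Proof.* By symmetry let [a b c d] ∈ C and [b c x y] ∈ D. Recall that G has no induced C₅.

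If y∼d, then abcdy is the required P₅. So let y≁d. Then x∼d, as otherwise [d c x y] gives C = D.

If x≁a, take abcxy. If x∼a, then y∼a, as otherwise [b a x y] gives C = D. Now take yabcd. ∎

**Lemma 4.2.** If V(C) ≠ V(G), then some P₄ of C has a tail.

*Proof.* Suppose not. By primality some vertex p is mixed on V(C). By (F4), any such p is a nose on one P₄ of C, and hence, passing through shared wings, on all of them.

So V(C) is partitioned into the set K of midpoints and the set S of ends. Every outside vertex has neighbourhood ∅, K or K∪S in V(C). We show that (K,S) is a split pair, a contradiction.

On a P₄ of C no vertex is cyclic, since that would make an end a midpoint. Twins of ends lie in S, and twins of midpoints lie in K. No z ∈ K is anticomplete to a path [l k k′ l′] ∈ C, since [z p k l] would put p in V(C).

*K is a clique.* Let k, k₂ ∈ K be distinct and nonadjacent, and take [l k k′ l′] ∈ C. Then k₂ must be a twin of k, so [l k₂ k′ l′] ∈ C.

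Suppose s ∈ S has s∼k and s≁k₂. On the latter path, s is anticomplete or is a twin of l′. In the first case, k₂ is a twin of an end of [s k k′ l′] ∈ C. In the second case, k is cyclic on [l k₂ k′ s] ∈ C. Both are impossible.

So each component of the complement of G[K] is a module, and hence a single vertex.

*S is stable.* We first show that if [s k k′ l′] and [s₂ k k′ l′] are in C and s∼s₂, then s and s₂ have the same neighbours in K. Suppose k₀ ∈ K has k₀∼s and k₀≁s₂. If k₀≁l′, then s₂ is a tail of [s k₀ k′ l′] ∈ C. If k₀∼l′, then s is a twin of a midpoint of [s₂ k k₀ l′] ∈ C. Both are impossible.

Next, suppose s₂ ∈ S is complete to [s k k′ l′] ∈ C. On any other P₄ with wing sk, it is complete or is an adjacent twin of s. The latter is excluded by the previous paragraph, since s₂∼k′ and s≁k′. So s₂ is complete to every P₄ of C, which is absurd as s₂ ∈ V(C).

Thus, if s, s₂ ∈ S are adjacent, s₂ is a twin of s on each P₄ of C through s. So they have the same neighbours in K. Each component of G[S] is therefore a module, and hence a single vertex. ∎

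A class D *encloses* a set A if there are vertices x, y, z, with yz ∈ D, such that tx is a wing with partner yz for every t ∈ A. Then x is complete to A, z is anticomplete to A, and y is not mixed on A.

**Lemma 4.3.** Let 𝓜 be the set of classes of a P₅.

(a) Every vertex of G is in the cover of a class of 𝓜.

(b) Every class that encloses one of the two P₄s of this P₅ belongs to 𝓜.

*Proof.* Let A₀ be the vertex set of either P₄, and A₁ that of the P₅. For i ≥ 1, obtain Aᵢ₊₁ by adding to Aᵢ all vertices mixed on it. By primality these sets eventually equal V(G).

An 𝓜-wing is a wing in a class of 𝓜. We claim that each w ∈ Aᵢ₊₁ ∖ Aᵢ has two properties:

- w is mixed on an 𝓜-wing inside Aᵢ;
- there are t, t′ ∈ Aᵢ such that wt is an 𝓜-wing and t′ is anticomplete to it.

By (F1) and the path [w t v t′], respectively, these properties imply the following for v ∉ Aᵢ₊₁.

(4) If v is anticomplete to Aᵢ and v∼w, then vw is an 𝓜-wing. If v is complete to Aᵢ and v≁w, then vt′ is an 𝓜-wing.

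The claim is clear for i = 0. For i = 1, the first property holds because all four edges of the P₅ are 𝓜-wings. The second follows from (F4) if w is a twin or is cyclic on either P₄. Otherwise, comparing its types on the two P₄s shows that w is adjacent only to one or both ends of the P₅. Then w is a tail, and the second property again holds.

For the induction step, let v ∈ Aᵢ₊₂ ∖ Aᵢ₊₁ with i ≥ 1. One case of (4) applies to v and some w ∈ Aᵢ₊₁ ∖ Aᵢ. Then v is mixed on wt. Its second property is witnessed by vw and t′, or by vt′ and w. This proves the claim, and (a).

For (b), let x, y, z witness that D encloses A₀. Take the largest i such that all three lie outside Aᵢ and none is mixed on it. They also witness that D encloses Aᵢ, and they lie outside Aᵢ₊₁. So some w ∈ Aᵢ₊₁ ∖ Aᵢ disagrees with the vertices of Aᵢ on x, y or z. Take t, t′ as in the claim.

- If w≁x, then xt′ ∈ D is an 𝓜-wing by (4).
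- If w∼x and w∼z, then [t′ x w z] ∈ D, and wz is an 𝓜-wing by (4).
- Otherwise y is mixed on wt and z is anticomplete to it, so wt ∈ D.

In every case D ∈ 𝓜. ∎

**Lemma 4.4.** Let [a k c s] ∈ C and [a k′ c s′] ∈ D, where C and D are distinct and not linked. Then [s k′ k s′] is a P₄ of C or of D.

*Proof.* Put K₀ = N(a) ∩ N(c) and S₀ = N(c) ∖ N(a). Form a bipartite graph whose edges are the nonadjacent pairs in K₀ × S₀. Let α and β be its components containing (k,s) and (k′,s′).

Together with a and c, each pair of α gives a P₄ of C, and each pair of β gives a P₄ of D. So α ≠ β. From now on, (k,s) and (k′,s′) denote arbitrary pairs of α and β.

We have k∼s′ and k′∼s. If s∼s′, then [a k s′ s] and [a k′ s s′] give C = D. If k≁k′, then [s k′ a k] ∈ C has its rib in D, contrary to Lemma 4.1. So [s k′ k s′] is a P₄.

Changing one of its vertices preserves a wing, so its class E is independent of the pairs chosen. Suppose E ∉ {C,D}. Let K and S be the parts of α ∪ β in K₀ and S₀. We show that (K,S) is a split pair.

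The vertices a and c have permitted neighbourhoods. Let z be any other vertex outside K∪S. If z ∈ K₀, it is complete to S. If z ∈ S₀, it is complete to K.

*If z∼s, then z∼k′ and z∼s′.* There are three cases.

- Let z ∈ K₀. If z≁k′, then [k′ a z s′] and [k′ s z s′] give D = E.
- Let z ∈ S₀. If z≁s′, then [a k z s] and [s′ k z s] give C = E.
- Let z≁c. One of [a z s c], [a k z s] and [z s c k] holds. So zs is a rib of C, a wing of C, or a partner of a rib of C. By Lemma 4.1, zs ∉ D. Hence z∼s′, as otherwise [z s c s′] ∈ D. Next z≁a, as otherwise [a z s c] and [a z s′ c] give C = D. Finally z∼k′, as otherwise [z s k′ a] ∈ D.

By symmetry between α and β, a vertex z with a neighbour in S is complete to K∪S.

Now let z be anticomplete to S, with z∼k and z≁k′. Then z ∉ K₀ ∪ S₀, so z≁c. The paths [z k c s] and [z k k′ s] give C = E. By symmetry, z is therefore complete or anticomplete to K.

It remains to examine K and S themselves. Two nonadjacent vertices k₁, k₂ of K lie in the same component, say α. If s ∈ S has s∼k₁ and s≁k₂, then [s k₁ a k₂] and [s k₁ s′ k₂] give C = E.

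Likewise, two adjacent vertices s₁, s₂ of S lie in the same component, say α. If k ∈ K has k∼s₁ and k≁s₂, then [a k s₁ s₂] and [s′ k s₁ s₂] give C = E.

As in Lemma 4.2, primality makes K a clique and S stable. So (K,S) is a split pair, a contradiction. ∎

**Lemma 4.5.** Distinct classes whose covers meet are linked.

*Proof.* Let C and D be distinct and not linked. By Lemma 4.1, neither contains a rib of the other. We first exclude two configurations. By symmetry, they are also excluded with C and D exchanged.

**Configuration I: D encloses a wing e of C.**

Let r, w, p witness this, so that both edges from r to e have partner wp. Take any [l₂ l x d] ∈ C with e = l₂l. By (F3), r is complete to every partner of e. As r≁p, (F1) gives p≁x.

Since the rib lx is not in D, the vertices l and x agree on w. We have p≁d, since otherwise [p d r l] and [p d x l] put lx in D. Since xd ∉ D, the vertices x and d agree on w.

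So the same witnesses work for xd. By propagation D encloses V(C), and in particular r ∉ V(C). By Lemma 4.2, some P₄ of C extends to a P₅. By Lemma 4.3(b), this P₅ links C and D, a contradiction.

**Configuration II: a path [l k k′ l′] ∈ C has a nose p and a complete vertex r≁p, where neither pk nor rl is in C and one of them is in D.**

Lemma 4.4, applied to this path and one of [p k r l′], [p k′ r l], shows that both pk and rl are in D. The edge rk is a rib of D, so it is not in C.

Let xd be any partner of kl. By (F3), r∼x, d. Also p≁d, since otherwise pd is a partner of kl and (F3) gives r∼p.

If [k l x d], then either [k p x d] puts pk in C, or [p k l x] puts the rib lx in D. So we have [l k x d]. Moreover p∼x, since pk ∉ C. The paths [p x r l] and [p k r d] show that px, rd ∈ D.

The configuration thus propagates through C. So p is a nose on every P₄ of C, and is joined to its midpoints by edges of D. In particular p ∉ V(C).

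By Lemma 4.2, some [l k k′ l′] ∈ C has a tail q at l. By (F1) applied to k′l′, we have q≁p. Then [q l k p] gives ql ∈ D. So the P₅ q,l,k,k′,l′ links C and D, a contradiction.

Now suppose that va ∈ C and vb ∈ D. We find one of these configurations.

*Case 1: a≁b.* Let cd be a partner of va. Then b≁d, as otherwise vb is the rib of [a v b d] ∈ C. If [v a c d], then either [v b c d] puts vb in C, or [b v a c] puts the rib ac in D.

So we have [a v c d] ∈ C, and b is a nose on it since vb ∉ C. Symmetrically, a is a nose on some [b v c′ d′] ∈ D.

The rib c′v is not in C. If c′a ∉ C, then (F3) gives Configuration II with p = b and r = c′. So c′a ∈ C, and symmetrically cb ∈ D.

Then c≁c′, since [a c′ c b] would give C = D. Also c′∼d, since [c′ v c d] would put c′v in C. Now [a c′ d c] ∈ C, and [c′ d c b] puts its rib in D, a contradiction.

*Case 2: a∼b.* Rename v, a, b as l, k, r, so that kl ∈ C and rl ∈ D. By symmetry assume rk ∉ C. Let wp be a partner of rl and xd a partner of kl.

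If p≁k, then k and l agree on w, since kl ∉ D. This is Configuration I.

So p∼k. As before, (F3) gives r∼x, d and p≁d. Thus [p k r d] is a P₄. If it is in C, then its rib rk is not in D, and we may exchange (C,k,x,d) with (D,r,w,p). So assume pk ∉ C.

Suppose [k l x d]. Then p≁x, since pk ∉ C. The vertices l and x agree on w, since lx ∉ D. Hence rx ∈ D by (F2). But then [p k r x] and [p k l x] put lx in D.

So we have [l k x d], and p∼x since pk ∉ C. This is Configuration II. ∎

**Lemma 4.6.** Let v₁v₂tv₄v₅ be a P₅ with v₁v₂, tv₄ ∈ C and v₂t, v₄v₅ ∈ D, where C ≠ D. Then every wing at t is in C or D.

*Proof.* Let T be the set of vertices adjacent to v₂, v₄ and nonadjacent to v₁, v₅. Replacing t by any vertex of T gives a P₅ with the same classes.

Suppose tz lies in a third class E, and let xy be any partner of tz. We exclude three cases in turn, each for all such paths.

*Case 1: z≁v₁ and z≁v₅.* Then z ∈ T, as otherwise [v₁ v₂ t z] or [v₅ v₄ t z] holds. By (F3), v₂ and v₄ are complete to xy. Write {t,z} = {t₀,t₁}, with x≁t₀ and x∼t₁.

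If x∼v₁, then xv₁ ∈ E by (F1), whereas [v₁ x v₄ t₀] ∈ C. So x≁v₁, and symmetrically x≁v₅.

If y∼v₁, then [v₁ y v₄ t] gives v₁y ∈ C. Hence y∼v₅, as otherwise [v₁ y v₄ v₅] ∈ D. Symmetrically v₅y ∈ D. But [v₁ y x t₁] and [v₅ y x t₁] give C = D. So y≁v₁, and symmetrically y≁v₅.

Thus x, y ∈ T, and by propagation V(E) ⊆ T. Both C and D enclose T. By Lemmas 4.2 and 4.3(b), some P₅ has all of C, D, E among its two classes, which is absurd.

*Case 2: z is adjacent to exactly one of v₁, v₅, say v₁.* Then z∼v₄, as otherwise [z t v₄ v₅] ∈ D. So [v₁ z v₄ v₅] gives zv₁ ∈ D.

We note that y∼v₄ implies y≁v₁, v₂. Indeed, if y∼v₁, then [v₁ y v₄ t] and [t z v₁ y] give C = E. If y≁v₁ and y∼v₂, then [v₁ v₂ y v₄] and [v₁ z v₄ y] give C = D.

Suppose z∼v₂. Then [v₂ z v₄ v₅] gives zv₂ ∈ D, so y∼v₂ by (F3). Hence y≁v₄. As G has no induced C₅, yv₂tv₄v₅ is a P₅. It has the same classes, and Case 1 applies to it.

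Suppose z≁v₂. Then [v₂ v₁ z v₄] gives zv₄ ∈ C, so y∼v₄ by (F3). Hence y is anticomplete to the 4-cycle v₁v₂tz. As x is mixed on tz, it is mixed on another edge of this cycle. By (F1) that edge is in E, but it is in C or D.

*Case 3: z∼v₁ and z∼v₅.* Then z∼v₂, as otherwise [v₂ v₁ z v₅] and [v₂ t z v₅] give C = D. Symmetrically z∼v₄.

If y∼v₂ and y≁v₄, then Case 2 applies to the P₅ yv₂tv₄v₅. By symmetry, y is adjacent to both or neither of v₂, v₄.

If y∼v₁, then [t z v₁ y] gives yv₁ ∈ E. But one of [y v₁ v₂ t] and [v₁ y v₄ t] puts it in D or C. So y≁v₁, and symmetrically y≁v₅.

If y is anticomplete to the P₅, then by (F1) x is mixed on none of its edges. So E encloses the P₅, contrary to Lemma 4.3(b). Hence y ∈ T. The paths [v₁ z v₄ y] and [v₅ z v₂ y] give zv₁ ∈ C and zv₅ ∈ D.

By (F1), x is mixed on neither zv₁ nor zv₅. If x≁z, then Case 1 applies to the wing yx. So x∼z, v₁, v₅, and we have [t z x y]. The wing yx again falls under Case 3.

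By propagation, every P₄ of E has this form. In particular v₁, v₅ ∉ V(E). By Lemma 4.2, one such path [t z x y] has a tail p at t. By (F1) applied to xy, we have p≁v₁, v₅. Now [p t z v₁] and [p t z v₅] give C = D. ∎

*Proof of Theorem 3.* If no two classes are linked, take 𝓜 = ∅ and apply Lemma 4.5. Otherwise let 𝓜 be the set of classes of any P₅.

Suppose two distinct classes outside 𝓜 have intersecting covers. By Lemma 4.5 they are the classes of a P₅. By Lemma 4.6 its middle vertex lies in the cover of no other class. This contradicts Lemma 4.3(a). ∎

## 5. The algorithm

Let M be a module and v ∈ M. A P₄ with two vertices in M lies inside M. So G is an opposition graph if and only if both G[M] and G − (M ∖ {v}) are. To combine their orders, substitute the first for v in the second.

**Lemma 5.1.** Let (K,S) be a split pair. Form G′ by replacing K with {k,k′} and S with {s,s′}. Put only the edges kk′ and ks among these four vertices, and keep the outside neighbourhood of each side. Then G is an opposition graph if and only if G′ is, and an opposition order of G′ yields one of G.

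*Proof.* In either graph, a P₄ with at least two vertices in the pair has one of three forms. Here κ is on the clique side, σ is on the stable side, and p, q, r are outside.

1. It lies inside the pair, with its ends on the stable side and its midpoints on the clique side.
2. It is [σ r κ p], with σ≁κ.
3. It is [σ κ p q], with σ∼κ.

To see this, suppose first that exactly two of its vertices are inside. They lie on different sides, since a P₄ is prime. Every outside neighbour of σ is adjacent to κ, which leaves forms 2 and 3.

Suppose exactly three are inside. The fourth must be complete to the clique side and anticomplete to the stable side, so it can be added to the stable side. It would then be an end of the P₄ adjacent to both midpoints, which is impossible.

Call an order *compact* if each side is an interval. A compact order satisfies all constraints of form 1. Its other constraints depend only on the relative order of the two intervals and the outside vertices. They are the same for G and G′, since both graphs have an edge and a non-edge between the sides. So it suffices to turn an opposition order of either graph into a compact one.

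We choose one representative on each side and move that side to its position. This preserves all constraints with at most one vertex in the pair.

In G′, choose k and s. Form 3 is satisfied since k∼s. For form 2, the three non-edges between the sides give

p < k ⇔ s′ < r ⇔ p < k′ ⇔ s < r.

In G, take [s₁ k₁ k₂ s₂] inside the pair. After reversing the order and exchanging indices if necessary, s₁ < k₁ and s₁ < s₂ < k₂. Choose k₂ and s₁. Form 2 is satisfied since k₂≁s₁. Form 3 is satisfied since s₁ precedes both k₂ and its own neighbour k₁. ∎

*Proof of Theorem 1.* Apply the module reduction and Lemma 5.1 for as long as possible. Neither increases the sum of |V| − 1 over the current graphs, or their total number of edges. The first increases the number of graphs, each of which has at least two vertices. The second decreases the number of edges. So there are O(n²) steps.

A nontrivial module can be found in O(n⁴) time, by closing each pair of vertices under the addition of mixed vertices.

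To find a split pair, start from each P₄, with K its midpoints and S its ends. Repeatedly add an outside vertex mixed on K to S, or an outside vertex mixed on S to K. When this stops, test whether (K,S) is a split pair. If the P₄ lies in a split pair (K\*,S\*), the process maintains K ⊆ K\* and S ⊆ S\*, and so it ends with a split pair. The search takes O(n⁶) time, so all reductions take O(n⁸) time.

Now consider each remaining graph. Reject if it contains an induced C₅, which has no opposed orientation. Otherwise it is reduced. Compute its classes, and reject if some class has no opposed orientation.

By Theorem 3, there is a set 𝓜 of at most two classes such that the family 𝓛 of all other classes has disjoint covers. Its proof shows that we can take the classes of any P₅, or ∅ if there is no P₅.

For each of the at most four opposed orientations of 𝓜, build a 2-SAT formula:

- There is one variable for each class of 𝓛, selecting one of its two opposed orientations.
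- For each choice of at most two classes of 𝓛 and of their orientations, test whether they form a directed cycle together with 𝓜. If so, add the clause forbidding this choice. (The clause is empty if 𝓜 alone has a cycle.)

Every acyclic opposed orientation extending the chosen orientation of 𝓜 satisfies the formula. Conversely, by Theorem 2, every satisfying assignment gives an acyclic opposed orientation.

Since |𝓛| ≤ n/4, each formula is built in O(n⁴) time, and it is solved in linear time [1]. Reject if none of the formulas is satisfiable. Otherwise a topological order of the resulting orientation is an opposition order. If no remaining graph is rejected, undoing the reductions gives an opposition order of the input. ∎

**Remark.** No attempt has been made to optimize the exponent. The companion problem for *coalition graphs*, defined by a < b ⇔ c < d [7, 9], is not settled here. Theorem 3 involves no orientation and applies there too, but the proofs of Theorem 2 and Lemma 5.1 use the opposition rule.

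## References

1. B. Aspvall, M. F. Plass, R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inform. Process. Lett.* 8 (1979).
2. P. Charbit, M. Habib, A. Sorondo. Extending Ghouila-Houri's characterization of comparability graphs to temporal graphs. arXiv:2510.06849.
3. M. Chudnovsky, R. Kim, S. Oum, P. Seymour. Unavoidable induced subgraphs in large graphs with no homogeneous sets. *J. Combin. Theory Ser. B* 118 (2016).
4. A. Ghouila-Houri. Caractérisation des graphes non orientés dont on peut orienter les arêtes de manière à obtenir le graphe d'une relation d'ordre. *C. R. Acad. Sci. Paris* 254 (1962).
5. M. C. Golumbic. *Algorithmic Graph Theory and Perfect Graphs*. 2nd ed., Elsevier, 2004.
6. C. T. Hoàng, F. Maffray. Opposition graphs are strict quasi-parity graphs. *Graphs Combin.* 5 (1989).
7. C. T. Hoàng, B. A. Reed. Some classes of perfectly orderable graphs. *J. Graph Theory* 13 (1989).
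8. V. B. Le. On opposition graphs, coalition graphs, and bipartite permutation graphs. *Discrete Appl. Math.* 168 (2014).
9. V. B. Le, T. Podelleck. Characterization and recognition of some opposition and coalition graph classes. arXiv:1507.00557.
10. M. Middendorf, F. Pfeiffer. On the complexity of recognizing perfectly orderable graphs. *Discrete Math.* 80 (1990).
11. S. D. Nikolopoulos, L. Palios. Recognizing HH-free, HHD-free, and Welsh-Powell opposition graphs. *Discrete Math. Theor. Comput. Sci.* 8 (2006).
12. S. Olariu. All variations on perfectly orderable graphs. *J. Combin. Theory Ser. B* 45 (1988).
13. T. Raschle, K. Simon. On the P₄-components of graphs. *Discrete Appl. Math.* 100 (2000).
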